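# Isotropy and symmetry gaps of rank 2 distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang and The proved inequalities between the symmetry dimension and the generic isotropy dimension of a (2,3,5)-distribution. We determine exactly which pairs of dimensions occur when the isotropy is nonzero, for rank 2 distributions with 5-dimensional cube in every dimension $n\ge5$. We also classify those whose isotropy has dimension at least $n-3$. For $n=5$, nonzero isotropy forces six symmetries, which improves their bound of five and is sharp.

## 1. Results

Everything is holomorphic. A *$(2,n)$-distribution* will mean a bracket-generating rank 2 distribution $D$ on an $n$-manifold $M$ such that $D^2=[D,D]$ has rank 3 and $D^3=[D,D^2]$ has rank 5. For $n=5$ these are the (2,3,5)-distributions. Put $m=n-3\ge 2$.

Call a point *regular* if, on a neighbourhood, one finite-dimensional Lie algebra $\mathfrak f$ gives all germs of infinitesimal symmetries and has orbits of constant dimension. Symmetry dimensions are bounded (see below), so regular points form a dense open set. We replace $M$ by such a neighbourhood and put
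$$s=\dim\mathfrak f,\qquad k=\dim\{\xi\in\mathfrak f:\xi(q)=0\}\quad(q\in M).$$
For $n=5$ these are the numbers $\dim\mathfrak{aut}(D)$ and $\dim\mathfrak{aut}(D)^0$ of [HT].

### Previous results

* For $n=5$, Cartan [C] showed that $s=14$ (the flat case) or $s\le7$. The transitive cases with $k\ge1$ are classified in [C, DG, T].
* For $n=5$, the main theorem of Hwang and The [HT, Thm. 1.2] says that $k\ge1\Rightarrow s\ge5$, $k\ge2\Rightarrow s\ge6$, $k\ge3\Rightarrow s=14$, and that $k=2$ if $D$ is nontransitive with $s=6$. They identify the last class with the nonhomogeneous Legendrian curves in $\mathbb P^3$. Their theorem leaves the pair $(s,k)=(5,1)$ undecided.
* For $n\ge6$ one has $s\le2n-1$, with a unique maximal model. Doubrov and Zelenko [DZ1] proved this under a "maximal class" assumption, which Day and Zelenko [DaZ] removed.
* If some generalized Wilczynski invariant is nonzero, then $s\le2n-3$, and equality occurs only for the equations (1) below with constant coefficients [DZ2]. Kruglikov [K] excluded $s=10$ for $n=6$ and sketched higher-dimensional analogues.

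### The main theorem

To a self-adjoint operator $L=\sum_{i=0}^m(-1)^{m-i}\partial_x^i\,c_i(x)\,\partial_x^i$ with $c_m=1$, associate the Monge equation
$$w'=\sum_{i=0}^m c_i(x)\,(y^{(i)})^2.\tag{1}$$
It defines the $(2,n)$-distribution
$$D_L=\Big\langle \partial_x+\sum_{i<m}y_{i+1}\partial_{y_i}+\sum_i c_iy_i^2\,\partial_w,\ \ \partial_{y_m}\Big\rangle .$$
Let $Z_L\subset\mathbb P(\ker L)$ be the curve that assigns to $x$ the line of solutions with a zero of order $2m-1$ at $x$.

**Theorem A.** *Let $D$ be a $(2,n)$-distribution, $n\ge5$.*

1. *If $k\ge1$, the orbits of $\mathfrak f$ have codimension at most one.*
2. *The following are equivalent:*
   * *(i) $k\ge n-3$;*
   * *(ii) $s\ge2n-3$, or $D$ is nontransitive and $s\ge 2n-5$;*
   * *(iii) near a general point, $D$ is equivalent to some $D_L$.*

   *Germs of the $D_L$ are classified by the projective classes of germs of self-dual curves $Z_L\subset\mathbb P^{2n-7}$.*
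3. *The pairs $(s,k)$ with $k\ge1$ that occur are exactly the following.*
   * *Transitive: $(n+k,k)$ with $1\le k\le n-3$, and the maximal pair, which is $(14,9)$ for $n=5$ and $(2n-1,n-1)$ for $n\ge6$.*
   * *Nontransitive: $(n-1+k,k)$ with $1\le k\le n-5$ or $k=n-3$.*

**Corollary B.** *For a (2,3,5)-distribution, $k\ge1$ if and only if $s\ge6$. In that case $(s,k)$ is $(6,1)$, $(6,2)$, $(7,2)$ or $(14,9)$. If $s=5$, then $\mathfrak f$ is simply transitive. If $D$ is nontransitive and $k\ge1$, then near a general point $D\cong D_L$ with $Z_L$ nonhomogeneous.*

Corollary B contains the main theorem of [HT] and makes its first bound sharp. Together with [C, DG, T], it classifies all (2,3,5)-distributions with nonzero generic isotropy, without assuming transitivity.

For general $n$, the new points are the list of pairs, the nontransitive classification with its gap at $s=2n-5$, and the removal of the Wilczynski hypothesis from the classification for $s\ge2n-3$.

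We follow [HT] in transferring symmetries to a cone structure on the space of abnormal extremals and recognizing Heisenberg structures by a scalar isotropy element. The cone structure in dimension $n$ comes from [DZ1, DaZ]. The main new ingredient is the algebraic Lemma 6, which drives the proofs of both gaps.

## 2. Proof of Theorem A(1)

Let $O$ be the tangent distribution of the orbits, and let $\varpi:M\to B$ be the local orbit space. Shrink $M$ so that $D\cap O$ has constant rank. By invariance, $\varpi_*D$ is a well-defined distribution on $B$.

If $\varpi_*D$ has rank at most 1, then $D+O$ is integrable. Hence $D+O=TM$ and $\dim B\le1$.

If it has rank 2, lift a local frame of $\varpi_*D$ to $D$. The lifts commute with $\mathfrak f$, and so do their iterated brackets. Thus $\mathfrak f$ preserves a frame of $TM$, which forces $k=0$. ∎

## 3. Curves

We use two elementary observations repeatedly.

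**(A)** Suppose $\beta_{ij}=-\beta_{ji}$ and $\beta_{ij}'=\beta_{i+1,j}+\beta_{i,j+1}$. Modulo derivatives of the preceding antidiagonal, all entries with $i+j=\ell$ agree up to sign with the middle entry. That entry is $0$ for even $\ell$, and $\beta_{p-1,p}$ for $\ell=2p-1$.

**(J)** Suppose a subspace $W$ of a Lie algebra satisfies $[u,v]=\sigma(u,v)\eta$, with $\sigma$ of rank at least 4. Then $[\eta,W]=0$. Indeed, given $w\in W$, apply the Jacobi identity to $u,v,w$, where $\sigma(u,v)=1$ and $u,v\perp w$.

Let $Z=[z(t)]$ be a curve germ in $\mathbb PW$. Write $z_i=z^{(i)}$ and $J_i=\langle z_0,\dots,z_{i-1}\rangle$, with $J_i=0$ for $i\le0$. We call $Z$ *nondegenerate* if $J_{\dim W}=W$. We call it *self-dual* if, in addition, $(W,\sigma)$ is symplectic of dimension $2m$ and every $J_m(t)$ is Lagrangian. Put
$$\mathfrak a(Z)=\{A\in\mathfrak{gl}(W):Az(t)\in J_2(t)\text{ for all }t\}.$$
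The curve is *homogeneous* if $\dim\mathfrak a(Z)\ge2$.

**Lemma 1.** *Let $Z$ be nondegenerate.*

*(a) If $Z$ is self-dual, then $J_i^\perp=J_{2m-i}$. Every skew form vanishing on all $J_m(t)$ is a multiple of $\sigma$. In particular, linear equivalences of self-dual curves are conformally symplectic.*

*(b) A nonzero element of $\mathfrak a(Z)$ has kernel of dimension at most 1. Either $\dim\mathfrak a(Z)\le2$, or $Z$ is a rational normal curve and $\mathfrak a(Z)=\mathfrak{gl}_2$ acts irreducibly.*

*Proof.* An operator having every $z(t)$ as an eigenvector is scalar.

(a) By (A), such a form $\omega$ satisfies $\omega(z_i,z_j)=0$ for $i+j\le2m-2$. Taking $\omega=\sigma$ gives the first claim. In general, write $\omega=\sigma(A\cdot,\cdot)$. Then $Az\in J_{2m-1}^\perp=J_1$, so $A$ is scalar.

(b) A nonscalar $A\in\mathfrak a(Z)$ induces a nonzero vector field on $Z$. An open part of $Z$ is then an orbit of $\exp tA$, so $A$ has a cyclic vector. This bounds its kernel.

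If $\dim\mathfrak a(Z)\ge3$, its traceless part contains a 2-dimensional subalgebra. This subalgebra is nonabelian, since commuting vector fields on a curve are proportional. It therefore contains a nilpotent cyclic operator, whose nondegenerate orbits are rational normal curves. ∎

## 4. The cone structure

We recall the construction of [DZ1]. Write $\operatorname{Ch}$ for the Cauchy characteristic distribution.

Let $\pi:N\to M$ be the bundle of covectors, up to scale, that annihilate $D^2$ but not $D^3$. It has dimension $2m+2$. The contact structure of $\mathbb PT^*M$ cuts out a hyperplane field $\mathcal H$ on $N$, and $E=\operatorname{Ch}\mathcal H$ is a line field. At $\lambda\in N$,
$$\pi_*E=\{v\in D:\lambda([v,D^2])=0\}.$$
Thus $\pi_*E$ takes every direction in $D$. The local leaf space $\mu:N\to X$ of $E$ has dimension $2m+1$ and carries the contact structure $H=\mu_*\mathcal H$. Let $\sigma$ denote its Levi form.

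Put $V=\ker\pi_*$ and $F=\pi_*^{-1}D$. Then $V=\operatorname{Ch}F$ and
$$F+[E,F]=[F,F]=\pi_*^{-1}D^2\subset\mathcal H .$$
The distribution $\pi_*^{-1}D^2$ is not $E$-invariant, because $D^3$ has rank 5. So along a leaf $\gamma\in X$, the spaces $\Lambda(t)=\mu_*F\subset H_\gamma$ are Lagrangian, satisfy $\dim(\Lambda+\Lambda')=m+1$, and span a space of dimension at least $m+2$.

The next lemma is the maximal class theorem of [DaZ]. We include a proof because we work in the holomorphic category.

**Lemma 2.** *Near a general point of $N$, $\Lambda(t)$ is the osculating space $J_m(t)$ of a self-dual curve $Z_\gamma\subset\mathbb PH_\gamma$.*

*Proof.* Take the kernel of the derivative map $\Lambda\to H_\gamma/\Lambda$, and iterate. At general points this gives
$$\Lambda=K\oplus\langle z,\dots,z^{(r-1)}\rangle,\qquad K=\bigcap_t\Lambda(t).$$
The $\Lambda(t)$ span $W_\gamma=K^\perp$, which has dimension $m+r$. Hence $r\ge2$, and $z$ is self-dual in $W_\gamma/K$.

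The Levi form of the distribution $W\subset TX$ vanishes on each $\Lambda(t)$, since $\mu_*[F,F]\subset W$. It therefore descends to $W/K$, and by Lemma 1(a) it equals $\sigma\otimes\eta$ for some $\eta$. The argument of (J) shows that $W+\langle\eta\rangle$ is integrable. Its preimage contains the bracket-generating distribution $F$. Hence $W=H$ and $K=0$. ∎

From now on we work at points where the conclusion of Lemma 2 holds, which is an open condition. Put $F_i=\mu_*^{-1}J_i$. Then $F_0=E$, $F_m=F$, $F_{2m}=\mathcal H$, and $F_{i+1}=F_i+[E,F_i]$ for $1\le i<2m$. With $V_i=V\cap F_i$, we have
$$F_i=E\oplus V_i,\qquad V_i=\operatorname{Ch}F_{i+1},\qquad [F_{i+1},F_{i+1}]=F_{i+2}\qquad(0\le i\le m-1).\tag{2}$$
For $i=m-1$ this follows from $[E,V]\subset F$ and a rank count. If it holds for some $i\ge1$, then $V_i$ is integrable, so $[F_i,F_i]=F_{i+1}$. Also $[V_{i-1},F_i]\subset V_i+[F_{i-1},E]\subset F_i$. This gives (2) for $i-1$.

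Let $f$ span $E$, let $z_0$ span $V_1$, and put $z_i=(\operatorname{ad}f)^iz_0$. Then $F_i=\langle f,z_0,\dots,z_{i-1}\rangle$. By (2),
$$[z_0,z_1]\in F_2,\qquad [z_{p-1},z_p]\in F_{p+2}\subset F_{2p}\quad(2\le p\le m-1).\tag{3}$$
By (A) and Lemma 1(a),
$$[z_i,z_j]\in F_{i+j+1}\quad(i+j\le2m-2),\qquad [z_i,z_{2m-1-i}]\notin F_{2m}.\tag{4}$$
In particular, the $F_i$ form the weak derived flag of $F_1$.

The curves $Z_\gamma$ form a *cone structure* $\mathcal C\subset\mathbb PH$, locally identified with $N$. It determines $F$ and $V=\operatorname{Ch}F$, and hence $D$. So the germs of $D$, $F_1$ and $\mathcal C$ have the same symmetry algebra $\mathfrak f$, and equivalent cone structures give equivalent distributions. Let $\mathfrak b\subset\mathfrak f$ be the isotropy algebra at $\gamma\in X$.

For $m=2$ we use the following known result. The Wilczynski invariant of $Z_\gamma$ is Cartan's quartic [Z]. Hence, if the $Z_\gamma$ are twisted cubics on an open set, $D$ is flat: it is equivalent to $w'=(y'')^2$ and has $(s,k)=(14,9)$ [C]. **We set this case aside.** Thus, when $m=2$, we assume that $Z_\gamma$ is not a twisted cubic. By Lemma 1(b), we now have $\dim\mathfrak a(Z_\gamma)\le2m-2$ for every $m$.

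**Lemma 3.** *The linear isotropy representation $\mathfrak b\to\mathfrak a(Z_\gamma)$ is injective.*

*Proof.* Identify $(X,H,\gamma)$ locally with the Heisenberg group, its left-invariant contact structure and its identity. Grade functions and vector fields by the dilations. Suppose $\xi\ne0$ is in the kernel. Its lowest homogeneous part $\xi_j$ has degree $j\ge1$.

Trivialize $H$ by left translations. Let $z(p,t)$ parametrize the curve at $p$, and let $A_\xi(p)$ be the matrix of $-\operatorname{ad}\xi$ in this frame. Invariance of $\mathcal C$ says
$$(A_\xi z-\xi(z))\wedge z\wedge\partial_tz=0.$$
The term $\xi(z)$ has weighted order at least $j+1$. So the terms of order $j$ say that $\xi_j$ preserves the left-invariant cone structure with fibre $Z_\gamma$. Bracketing with right-invariant fields, we obtain a nonzero symmetry $\zeta$ of that structure of degree 1.

Identify $H_\gamma$ with the right-invariant fields of degree $-1$. The map $A:u\mapsto A_u=[\zeta,u]\in\mathfrak a(Z_\gamma)$ is nonzero. By the Jacobi identity, there is a fixed vector $a$ with
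$$A_uv-A_vu=\sigma(u,v)a.$$
So every $A_u$ has rank at most 1 on $\ker A$. If $\dim\ker A\ge3$, Lemma 1(b) gives $A=0$, a contradiction. Otherwise the bound $\dim\mathfrak a(Z_\gamma)\le2m-2$ forces $\dim\ker A=2$ and $A$ surjective. Then $\mathrm{Id}$ has rank at most 1 on a plane, again a contradiction. ∎

## 5. Heisenberg structures

Call $\mathcal C$ *Heisenberg* if it is locally a left-invariant cone structure on the Heisenberg group. By Lemmas 1(a) and 3, its symmetry algebra is then $\mathfrak a(Z)\ltimes\mathfrak{heis}_{2m+1}$, where $Z$ is its fibre.

**Lemma 4.** *The structure $\mathcal C$ is Heisenberg near $\gamma$ in each of the following cases.*

*(a) Some subspace $W\subset\mathfrak f$ evaluates isomorphically onto $H_\gamma$ and satisfies $\dim[W,W]\le1$.*

*(b) The orbits in $X$ have constant dimension near $\gamma$, and either $\mathrm{Id}\in\mathfrak b$ or $\dim\mathfrak b\ge3$.*

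*Proof.* For contact fields with values in $H_\gamma$, the bracket at $\gamma$ modulo $H_\gamma$ is, up to sign, the Levi form of their values.

(a) By this remark, $[u,v]=\sigma(u,v)\eta$ on $W$, with $\eta(\gamma)\notin H_\gamma$. By (J), $W\oplus\mathbb C\eta$ is a Heisenberg algebra acting simply transitively.

(b) Elements of $\mathfrak b$ annihilate the first integrals of the orbits. So the images of their linearizations are tangent to the orbit. By Lemmas 1(b) and 3, either $\mathrm{Id}\in\mathfrak b$ or $\mathfrak b=\mathfrak{sl}_2$ acts irreducibly. In both cases the tangent space of the orbit contains $H_\gamma$. By the opening remark, $\mathfrak f$ is transitive on $X$.

If $\delta\in\mathfrak b$ acts as $\mathrm{Id}$, then $\operatorname{ad}\delta$ has eigenvalues $0,-1,-2$ with multiplicities $\dim\mathfrak b,\,2m,\,1$. Apply (a) to the generalized $(-1)$-eigenspace.

If $\mathfrak b=\mathfrak{sl}_2$, then $\mathfrak f=S^2\oplus S^{2m-1}\oplus S^0$ as a module, where $S^i=\operatorname{Sym}^i\mathbb C^2$. Since $\Lambda^2S^{2m-1}=S^0\oplus S^4\oplus\cdots\oplus S^{4m-4}$, part (a) applies to $W=S^{2m-1}$. ∎

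**Proposition 5.** *The distributions with Heisenberg cone structure are exactly the $D_L$. Their germs are classified by the projective classes of the germs $Z_L$, and every self-dual curve occurs. Apart from the flat case with $n=5$, their dimensions are as follows.*

| $Z_L$ | $(s,k)$ | transitive |
|---|---|---|
| rational normal | $(2n-1,\,n-1)$ | yes |
| other homogeneous | $(2n-3,\,n-3)$ | yes |
| nonhomogeneous | $(2n-4,\,n-3)$ | no |

*Proof.* For $u\in\ker L$, the expression $2\sum c_iu^{(i)}y_i$ is the total derivative of a function $\ell_u(x,y_0,\dots,y_{m-1})$ linear in $y$. Hence
$$\xi_u=\sum_iu^{(i)}\partial_{y_i}+\ell_u\partial_w$$
is a symmetry of $D_L$, and $[\xi_u,\xi_v]\in\mathbb C\partial_w$.

The points of $N$ with $\lambda(\partial_w)\ne0$ are
$$\lambda=dw-\sum_i c_iy_i^2\,dx-\sum_{i<m}p_i(dy_i-y_{i+1}dx),\qquad p_{m-1}=2y_m .$$
This equals $dw-\sum p_i\,dy_i+h\,dx$, with $h$ quadratic in $(y,p)$. So $\gamma=\{y=p=w=0\}$ is a leaf of $E$.

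Along $\gamma$, the lift of $\xi_u$ lies in $\mathcal H$. It lies in $F$ at $x$ exactly when $u(x)=\dots=u^{(m-1)}(x)=0$. Evaluation is therefore an isomorphism $\ker L\to H_\gamma$, and it takes $Z_L$ to $Z_\gamma$. By Lemma 4(a), the structure is Heisenberg.

The $\xi_u$ act by translations in $(y,p)$. Together with $\partial_w$, they are transitive on each level set of $x$ in this dense part of $N$. So the germ of $D_L$ at a point with $x=x_0$ determines the germ of $Z_L$ at $x_0$. The converse follows from Lemma 1(a).

The table follows from $\mathfrak f=\mathfrak a(Z_L)\ltimes\mathfrak{heis}_{2m+1}$. If $Z_L$ is homogeneous, this algebra has an open orbit on $N$. Otherwise it is spanned by the $\xi_u$, $\partial_w$ and the scaling of $(y,w)$, and its orbits in $M$ are the level sets of $x$.

Finally, let $Z$ be any self-dual curve, scaled so that $\sigma(z,z_{2m-1})=1$. The functions $\sigma(v,z(t))$, $v\in W$, form the kernel of a monic operator $L$ of order $2m$. Its Cauchy function is $\sigma(z(t_0),z(t))$, so $Z_L\cong Z$. As a function of $t_0$, the Cauchy function is annihilated by the formal adjoint $L^*$. Hence $\ker L^*=\ker L$ and $L^*=L$. Every monic self-adjoint operator has the form used in (1). ∎

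## 6. An algebraic rigidity lemma

**Lemma 6.** *Let $m\ge3$. Let $\mathfrak g$ be a complex Lie algebra with a basis*
$$f,\qquad z_i=(\operatorname{ad}f)^iz_0\quad(0\le i<2m),\qquad \eta=[z_0,z_{2m-1}].$$
*Put $F_i=\langle f,z_0,\dots,z_{i-1}\rangle$, and assume that $[z_i,z_j]\in F_{i+j+1}$ for $i+j\le2m-2$. Suppose that $\mathfrak g$ is nilpotent, or that it has a derivation $T$ with $Tf=f$ and $Tz_0=-ez_0$, where $e\ne0$. Then $\eta$ is central, and $[z_i,z_j]\in\mathbb C\eta$ for all $i,j$.*

*Proof.* **Nilpotent case.** Let $\mathfrak g=C^1\supset C^2\supset\cdots$ be the lower central series. For $1\le j\le2m$, the space $F_j$ is the span of the brackets of length at most $j$ in the generators $f,z_0$. Thus $F_j+C^{j+1}=\mathfrak g$, and $\operatorname{codim}C^{j+1}\le j+1$.

We have $\operatorname{codim}C^2=2$, and the series decreases strictly until it vanishes. So all these inequalities are equalities. It follows that $F_j\cap C^{j+1}=0$, and that $C^{2m+1}=\mathbb C\eta$ is central. Since $[z_i,z_j]\in C^{i+j+2}$, the conclusion follows.

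**Solvable case.** A derivation of a solvable Lie algebra has image in the nilradical. So the nilradical contains $f$ and $z_0$, and $\mathfrak g$ is nilpotent.

**Nonsolvable case.** We derive a contradiction. The weights of $T$ on the basis are
$$1,\qquad i-e\quad(0\le i<2m),\qquad 2m-1-2e.$$
Zero occurs at most once. Let $\mathfrak r$ be the radical. On $\mathfrak g/\mathfrak r$ the derivation $T$ is inner and semisimple, so its kernel contains a Cartan subalgebra. Hence $\mathfrak g/\mathfrak r=\mathfrak{sl}_2$. This quotient is generated by elements of nonzero weights $1$ and $-e$, so $e=1$.

The weights of $\mathfrak r$ are then $1,2,\dots,2m-2$, together with a second copy of $2m-3\ge3$. In particular, $\mathfrak r$ is nilpotent, and:

$(*)$ *Exactly one weight of $\mathfrak r$ is repeated, and it is one less than the largest weight.*

Choose a graded Levi subalgebra $\mathfrak s$ [M]. It contains $z_0$ and $z_1$, which span the weight spaces $-1$ and $0$. Write $f=f_0+\nu$, with $f_0\in\mathfrak s$ and $\nu$ in the one-dimensional weight space $\mathfrak r_1$. The vector $\nu$ is killed by $z_0$ and is an eigenvector of $z_1$. So it generates an irreducible $\mathfrak s$-module $S$, with $T$-weights $1,\dots,d$. Since $f$ and $z_0$ generate $\mathfrak g$, the module $S$ generates $\mathfrak r$. In particular $d\ge2$.

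Let $R_j$ be the $j$-th lower central quotient of $\mathfrak r$. The weights of each irreducible summand of $R_j$ form an unbroken string centred at $j(d+1)/2$.

The module $R_2$ is a quotient of $\Lambda^2S$, whose irreducible summands have distinct odd dimensions. A summand of $R_2$ of dimension at least 3 would repeat the weight $d$ and produce the weight $d+2$, contrary to $(*)$. If $R_2=0$, no weight is repeated. So $\dim R_2=1$, and the bracket induces a symplectic form on $S$.

If $d\ge4$, then $R_3=0$ by (J), and no weight is repeated.

If $d=2$, the first four components of the free Lie algebra on $S$ are irreducible, with weights
$$\{1,2\},\quad\{3\},\quad\{4,5\},\quad\{5,6,7\}.$$
If $R_4=0$, no weight is repeated. If $R_4\ne0$, then 5 is repeated and 7 occurs. Every case contradicts $(*)$. ∎

## 7. Large symmetry algebras

**Proposition 7.** *If $s\ge2m+3$, then $\mathcal C$ is Heisenberg near a general point.*

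*Proof.* We have $\dim\mathfrak b\ge2$. By Lemma 4(b), we may assume that $\dim\mathfrak b=2$ and $\mathrm{Id}\notin\mathfrak b$. Then $Z_\gamma$ is rational normal, so $m\ge3$. Also $s=2m+3$, and $\mathfrak f$ is transitive on $X$.

The algebra $\mathfrak b$ acts effectively on $Z_\gamma$. So $\mathfrak f$ is transitive on $N$ near a general $\lambda\in\gamma$. We can write $\mathfrak b=\langle T,f\rangle$, where $[T,f]=f$ and $\mathbb CT$ is the isotropy at $\lambda$. The invariant distributions $F_i,V_i$ correspond to subspaces of $\mathfrak f$ that contain $T$ and satisfy the same bracket relations.

Write the subspace for $V_1$ as $\langle T,z_0\rangle$, with $[T,z_0]=-ez_0+cT$. If $e\ne0$, adjust $z_0$ so that $c=0$. If $e=0$, then $c=0$ already, because otherwise $\operatorname{ad}T$ would be nilpotent. Put $z_i=(\operatorname{ad}f)^iz_0$ and $\eta=[z_0,z_{2m-1}]$. Then $T,f,z_0,\dots,z_{2m-1},\eta$ is an eigenbasis for $\operatorname{ad}T$, and
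$$\operatorname{tr}\operatorname{ad}T=1+(m+1)(2m-1-2e).$$

If $2e\notin\mathbb Z$, comparing weights gives $[z_i,z_j]\in\mathbb C\eta$, and Lemma 4(a) applies.

Suppose $2e\in\mathbb Z$. Then the trace is nonzero, so $\mathfrak g=\ker(\operatorname{tr}\operatorname{ad})$ is an ideal complementary to $\mathbb CT$. It contains $f$ and $z_0$, after adding a multiple of $T$ to $z_0$ if $e=0$. Relations (3) and (4) hold in $\mathfrak g$. If $e\ne0$, Lemmas 6 and 4(a) finish the proof.

It remains to exclude $e=0$. Let $\mathfrak n$ be the sum of the positive weight spaces. It acts simply transitively on $N/V_1$. There the plane field $\bar D=F_2/V_1$ is the left-invariant distribution given by $\mathfrak n_1=\langle f,z_1\rangle$.

Since $m\ge3$, weights give $[z_1,z_2]=c'z_3$. Put $u_1=z_1-c'f$ and $u_i=z_i$ for $i\ge2$. Then $[f,u_i]=u_{i+1}$ and $[u_1,u_2]=0$. For $3\le p\le m-1$, the element $[u_{p-1},u_p]$ has weight $2p-1$. By (3) it lies in $F_{p+2}$, whose weights are at most $p+1$, so it vanishes.

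By (A) and weights, $[u_i,u_j]=0$ unless $i+j=2m-1$. In that case it equals $\pm\eta'$, where $\eta'=[z_{m-1},z_m]\notin F_{2m}$ is central in $\mathfrak n$. Therefore
$$\delta f=0,\qquad\delta u_i=u_i,\qquad\delta\eta'=2\eta'$$
defines a derivation of $\mathfrak n$. It gives a symmetry of $\bar D$ fixing the base point and the direction $f$.

Sending a point of $N$ to the image of $E$ identifies $(N,F_1)$ locally with the Cartan prolongation of $\bar D$. So $\delta$ lifts to an element of $\mathfrak f$ vanishing at $\lambda$, that is, to a multiple of $T$. But $T$ is scalar on $\mathfrak n_1$ and $\delta$ is not. This is a contradiction. ∎

## 8. Nontransitive symmetry algebras

**Proposition 8.** *If $D$ is nontransitive and $s\ge2m+1$, then $\mathcal C$ is Heisenberg near a general point.*

*Proof.* Let $\varphi$ be a nonconstant $\mathfrak f$-invariant function on $M$. By bracket generation, $d\varphi|_D\not\equiv0$. Since $\pi_*E$ takes all directions in $D$, the pullback of $\varphi$ is generically a local coordinate on $Z_\gamma$. Hence $\mathfrak b$ acts trivially on $Z_\gamma$, and $\mathfrak b\subset\mathbb C\,\mathrm{Id}$.

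By Lemma 4(b), we may assume $\mathfrak b=0$. Then $X$ is locally a Lie group $G$, and $\mathcal C$ is left-invariant. It is given by a self-dual curve $z(t)$ in a hyperplane $H$ of the Lie algebra $\mathfrak g$.

On $N=G\times Z$, the function $\varphi$ depends only on $t$. So $V\subset\ker dt$, and $V_i$ is the left translate of $J_i(t)$. By (2), the brackets in $\mathfrak g$ satisfy
$$[z_{p-1},z_p]\in J_{p+1}\qquad(1\le p\le m-1).$$
Write $[z_0,z_1]=az_0+bz_1$, where $a,b$ are functions of $t$. Induction as in (A) gives
$$\begin{aligned}[z_0,z_j]&\equiv bz_j \pmod{J_j}&&(1\le j\le2m-2),\\ [z_i,z_j]&\in J_{i+j}&&(i,j\ge1,\ i+j\le2m-2).\end{aligned}\tag{5}$$

**Case 1: $b\not\equiv0$.** Put $\zeta=[z_1,z_{2m-2}]\notin H$. Differentiating (5) and using the Jacobi identity, we get
$$[z_0,z_{2m-1}]\equiv bz_{2m-1}-\zeta,\qquad[z_0,\zeta]\equiv2b\zeta\pmod{J_{2m-1}}.$$
So $\operatorname{ad}z_0$ has eigenvalues $0,b,2b$, with multiplicities $1,\,2m-1,\,1$. The character $\phi=\frac1{2m+1}\operatorname{tr}\operatorname{ad}$ thus satisfies $\phi(z_0)=b$. Rescale $z$ so that $b=1$. Then $\phi(z_1)=0$, and applying $\phi$ to $[z_0,z_1]$ gives $a=0$.

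The ideal $\mathfrak n=\ker\phi$ is the sum of the generalized eigenspaces for 1 and 2. So $[\mathfrak n,\mathfrak n]$ lies in the eigenline for 2. As $\sigma\ne0$ on $H\cap\mathfrak n$, we get $[\mathfrak n,\mathfrak n]=\mathbb C\eta$ with $\eta\notin H$, and $\eta$ is central in $\mathfrak n$.

The action of $z_0(t)$ on $\mathfrak n/\mathbb C\eta$ is independent of $t$. It fixes all the vectors $z_1(t)$, which span this quotient, so it is the identity. Normalizing $\sigma$, we obtain
$$[u,v]=\phi(u)v-\phi(v)u+\sigma(u,v)\eta,\qquad[u,\eta]=2\phi(u)\eta\qquad(u,v\in H).$$

Let $\delta$ be the derivation of $\mathfrak{heis}=H\oplus\mathbb C\eta$ with eigenvalues 1 and 2. The map $u\mapsto u+\phi(u)\delta$, $\eta\mapsto\eta$ embeds $\mathfrak g$ in $\mathbb C\delta\ltimes\mathfrak{heis}$ as a complement to $\mathbb C\delta$. Thus $\mathfrak g$ acts simply transitively on the Heisenberg structure with fibre $Z$, and the curve induced in $\mathfrak g$ is again $Z$. So $\mathcal C$ is Heisenberg.

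**Case 2: $b\equiv0$ and $m=2$.** Use the Laguerre–Forsyth normalization $z^{(4)}=qz$ (see [HT, §2.2]). Here $q\not\equiv0$, since $Z$ is not a twisted cubic. For $\omega=z_0\wedge z_1$ we find $\omega'''=2z_1\wedge z_3$ and $\omega^{(4)}=2z_2\wedge z_3-2q\omega$. Hence
$$\omega^{(5)}+4q\omega'+2q'\omega=0.$$
The bracket is linear on $\Lambda^2H$, so $az_0$ satisfies the same equation. The coefficient of $z_3$ gives $a''=0$. The coefficient of $z_1$ gives $5a^{(4)}+5qa=0$. So $a=0$.

The bracket therefore vanishes on every $J_2(t)$. Lemma 1(a), applied to its components, gives $\dim[H,H]=1$. Now Lemma 4(a) applies.

**Case 3: $b\equiv0$ and $m\ge3$.** Choose a Reeb vector $\rho\in\mathfrak g\setminus H$, so that $[\rho,H]\subset H$. Write
$$[u,v]=\tau(u,v)+\sigma(u,v)\rho,\qquad \tau:\Lambda^2H\to H.$$
By Lemma 4(a), it suffices to show that $\tau=0$. Suppose not. Let $e$ be the largest integer such that
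$$\tau(z_i,z_j)\in J_{i+j-e+1}\qquad\text{for all }0\le i,j<2m\text{ and all }t.$$
Give $z_i$ the weight $i-e$, and give $\rho$ the weight $2m-1-2e$. For each $t$ this defines an increasing filtration of $\mathfrak g$.

This is a Lie algebra filtration. For $\tau$ this is the definition of $e$, and for $\sigma$ it follows from Lemma 1(a). For $\operatorname{ad}\rho$, choose a basis $v_0,\dots,v_{2m-1}$ adapted to the flag $J$, with $\sigma(v_i,v_j)=0$ unless $i+j=2m-1$. Given $l$, choose $i+j=2m-1$ with $l\notin\{i,j\}$. The $H$-component of the Jacobi identity is
$$\sigma(v_i,v_j)\,[\rho,v_l]=-\sum_{\rm cyc}\tau(\tau(v_i,v_j),v_l),$$
which gives the required bound.

Let $\bar{\mathfrak g}=\bar H\oplus\mathbb C\bar\rho$ be the associated graded algebra at a given $t$. Differentiation in $t$ is a derivation of the pointwise bracket, and it raises the filtration by at most one. The induced map of degree one is linear over functions. It thus defines a derivation $f$ of $\bar{\mathfrak g}$, with $f\bar z_i=\bar z_{i+1}$ for $i<2m-1$ and $f\bar z_{2m-1}=f\bar\rho=0$.

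By (5), $\mathbb Cf\ltimes\bar{\mathfrak g}$ satisfies the basis and bracket hypotheses of Lemma 6. If $e\ne0$, the grading supplies the derivation $T$. If $e=0$, all basis elements except $\bar z_0$ have positive degree, and $(\operatorname{ad}\bar z_0)^2f=-[\bar z_0,\bar z_1]=0$. Then $\operatorname{ad}\bar z_0$ is nilpotent, and so is the algebra. Lemma 6 applies in both cases.

Hence $[\bar H,\bar H]$ is spanned by a central element $\bar\rho+v$, with $v\in\bar H$. For $u\in\bar H$, the $\bar\rho$-component of $[\bar\rho+v,u]=0$ reads $\bar\sigma(v,u)=0$. As $\bar\sigma$ is nondegenerate, $v=0$. So the graded part of $\tau$ vanishes for every $t$. This contradicts the maximality of $e$. ∎

**Proof of Theorem A(2).** Part (1) gives (i)⇒(ii). Propositions 5, 7 and 8 give (ii)⇒(iii). Proposition 5 gives (iii)⇒(i) and the classification. ∎

## 9. Proof of Theorem A(3)

By part (1), $k\ge1$ implies $s=n+k$ or $s=n-1+k$. Part (2) and Proposition 5 determine the pairs with $k\ge n-3$. A nontransitive $D$ with $k=n-4$ would have $s=2n-5$, which part (2) rules out. So no pair outside the list occurs.

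It remains to realize the listed pairs with $k\le n-4$. For $n=5$ the only one is $(6,1)$, which occurs by [C, DG].

Let $n=r+4\ge6$ and $1\le j\le r-1$. Where $xg(x)\ne0$, consider the system
$$w_1'=\frac{(y^{(r)})^2}{g(x)},\qquad w_2'=\frac{x^j(y^{(r)})^2}{g(x)}.$$
Its distribution is spanned by
$$\mathsf X=\partial_x+\sum_{i<r}y_{i+1}\partial_{y_i}+y_r^2P,\qquad \mathsf Y=\partial_{y_r},\qquad\text{where } P=\frac{\partial_{w_1}+x^j\partial_{w_2}}{g}.$$
We have $[\mathsf Y,[\mathsf Y,\mathsf X]]=2P$ and $[\mathsf X,P]\notin D^3$, and this is a $(2,n)$-distribution.

The symmetry $\delta=\sum y_i\partial_{y_i}+2\sum w_i\partial_{w_i}$ grades the symmetry algebra at points of the curve $\Gamma=\{y=w=0\}$. Write $\mathfrak f=\bigoplus_{i\ge-2}\mathfrak f_i$.

**Negative degrees.** Clearly $\mathfrak f_{-2}=\langle\partial_{w_1},\partial_{w_2}\rangle$. A symmetry of degree $-1$ is the lift of a translation $y\mapsto y+u(x)$. The lift exists exactly when $u^{(r)}y_r/g$ and $x^ju^{(r)}y_r/g$ are total derivatives. Hence
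$$\mathfrak f_{-1}\cong U=\{u:\ u^{(r)}/g\text{ is a polynomial of degree}<r-j\},\qquad\dim U=2r-j\ge3.$$
Bracketing a solution of $u^{(r)}=g$ with $x^{r-1}$ and with $x^{r-1-j}$ shows that $[\mathfrak f_{-1},\mathfrak f_{-1}]=\mathfrak f_{-2}$.

The negative part is transitive on the level sets of $x$, so we may work at a regular point on $\Gamma$. A field of positive degree vanishes on $\Gamma$. If it also commutes with $\mathfrak f_{-1}$, it is therefore zero.

**Degree zero.** An element of $\mathfrak f_0$ projects to a symmetry of the jet space with coordinates $x,y_0,\dots,y_r$. The projection is linear in $y$, and its $x$-component depends only on $x$. So it is the prolongation of a field $a(x)\partial_x+b(x)y\partial_y$. It determines the element, since a symmetry with only $w$-components has constant coefficients.

The operator $a\partial_x-b$ must preserve $U$. Thus $\mathfrak f_0$ embeds in $\mathfrak a(Z_U)$, where $Z_U\subset\mathbb PU^*$ is the curve of evaluation functionals. We make two choices of $g$.

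* **$g=x^3-1$.** The space $U$ consists of polynomials and contains $1$ and $x$. So $Z_U$ is a rational curve, birationally parametrized by $x$. Its Wronskian is a nonzero constant times $g^{r-j}$. Its normalization $\mathbb P^1$ thus has at least three inflection points, and an infinitesimal automorphism must fix them. Hence $\mathfrak f_0=\mathbb C\delta$.
* **$g=x^\alpha$, with $\alpha$ irrational.** The space $U$ is spanned by powers of $x$, including $1,x,x^{\alpha+r}$. So $Z_U$ is not rational normal. The field $x\partial_x$ lifts to a symmetry $\epsilon$, and Lemma 1(b) gives $\mathfrak f_0=\langle\delta,\epsilon\rangle$.

**Positive degrees.** In both cases $\mathfrak f_0$ is abelian and acts faithfully and diagonally on $U$. Suppose $\mathfrak f_1\ne0$. Then there are $\mathfrak f_0$-eigenvectors $\xi\in\mathfrak f_1$ and $u\in\mathfrak f_{-1}$ with $h=[\xi,u]\ne0$.

The elements $\xi,h,u$ span a Heisenberg algebra or $\mathfrak{sl}_2$. The first is impossible, since $\operatorname{ad}h$ is not nilpotent. So a nonzero multiple of $h$ has integer eigenvalues on $U$, which forces $h\in\mathbb C\delta$. By $\mathfrak{sl}_2$-theory, $\operatorname{ad}u:\mathfrak f_0\to\mathfrak f_{-1}$ is then surjective. This contradicts $\dim\mathfrak f_0\le2<\dim U$. So $\mathfrak f_1=0$, and by induction all positive degrees vanish.

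The first choice of $g$ therefore gives a nontransitive distribution with $s=2r-j+3$. The second gives a transitive one with $s=2r-j+4$. In both cases $k=r-j$, which takes every value from 1 to $n-5$.

**The pair $(2n-4,n-4)$.** Take $g=1$ and $j=1$. Both $\partial_x$ and $x\partial_x$ lift to symmetries, so $D$ is transitive and $s\ge2r+4=2n-4$.

Consider the symmetric bilinear map
$$D\times D\to TM/D^3,\qquad(A,B)\mapsto[A,[B,\mathsf X_3]],$$
where $\mathsf X_3$ spans $D^2/D$. It is canonical up to scale. For $D_L$ its kernel contains $\partial_{y_m}$. In our example it vanishes on $(\mathsf Y,\mathsf Y)$ but not on $(\mathsf X,\mathsf Y)$, so its kernel is zero. Thus $D$ is not a $D_L$, and part (2) gives $s=2n-4$. ∎

Corollary B is the case $n=5$ of Theorem A, together with Proposition 5.

## References

[C] É. Cartan, *Les systèmes de Pfaff à cinq variables et les équations aux dérivées partielles du second ordre*, Ann. Sci. École Norm. Sup. 27 (1910), 109–192.

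[DaZ] N. Day, I. Zelenko, *Canonical frames for bracket generating rank 2 distributions which are not Goursat*, arXiv:2508.09307.

[DG] B. Doubrov, A. Govorov, *A new example of a generic 2-distribution on a 5-manifold with large symmetry algebra*, arXiv:1305.7297.

[DZ1] B. Doubrov, I. Zelenko, *On local geometry of nonholonomic rank 2 distributions*, J. London Math. Soc. 80 (2009); arXiv:math/0703662.

[DZ2] B. Doubrov, I. Zelenko, *Geometry of rank 2 distributions with nonzero Wilczynski invariants and affine control systems with one input*, arXiv:1301.2797.

[HT] J.-M. Hwang, D. The, *Symmetries of (2,3,5)-distributions and associated Legendrian cone structures*, arXiv, August 2024; published 2025. Numbering follows the preprint.

[K] B. Kruglikov, *The gap phenomenon in the dimension study of finite type systems*, arXiv:1111.6315.

[M] G. D. Mostow, *Fully reducible subgroups of algebraic groups*, Amer. J. Math. 78 (1956), 200–221.

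[T] D. The, *A Cartan-theoretic classification of multiply-transitive (2,3,5)-distributions*, arXiv preprint, 2022.

[Z] I. Zelenko, *Fundamental form and the Cartan tensor of (2,5)-distributions coincide*, J. Dyn. Control Syst. 12 (2006), 247–276.
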